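\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}

\title{Uncovering a graph backwards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\dto{\overset{\mathrm{d}}{\longrightarrow}}
\newcommand\pto{\overset{\mathrm{p}}{\longrightarrow}}
\newcommand\indic[1]{\boldsymbol1\{#1\}}
\newcommand\nn{^{(n)}}
\newcommand\fnt{{\lfloor nt\rfloor}}
\newcommand\bd{\bar d}

\begin{document}

\begin{abstract}
The vertices of a graph are revealed in random order. Janson proved, under
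conditions on the degrees only, that the normalized number of edges between
revealed vertices converges to a Gaussian process, in discrete as well as
continuous time. We give a short proof of his theorem in full generality.
When time is reversed, the rescaled edge count is a single real martingale,
and one application of the Efron--Stein inequality controls its quadratic
variation. The argument allows signed edge weights, and the three limits in
the theorem come from three choices of weights.
\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

Suppose that the vertices of a large graph appear one at a time, in uniformly
random order, and call an edge \emph{visible} once both its endpoints have
appeared. The vertices may arrive at the times $1,2,\dots$ (discrete time), or
at independent uniform times in $[0,1]$ (continuous time). In either case, the
number of visible edges is an increasing stochastic process, and we ask for its
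fluctuations.

Hackl, Panholzer and Wagner \cite{HPW} found a Gaussian limit when the graph is
a uniformly random labelled tree. Janson \cite[Theorem 3.6]{J} then proved a
functional limit theorem for general graphs, deterministic or random, assuming
only conditions on the mean, the variance and the maximum of the degrees. The
purpose of this note is to give a simpler proof of that result, which is
Theorem~\ref{TJ} below.

The proof in \cite{J} splits the edge count into a quadratic part and two
linear parts, each a multiple of a martingale. It finds the means of the six
quadratic covariations, bounds their variances by counting small configurations
in the graph, proves joint convergence of the three parts, and finally
reassembles them in each regime. We avoid the decomposition by three
observations.

First, let time run backwards, so that vertices are deleted. If $L(t)$ is the
number of edges visible at time $t\in(0,1]$, then $L(t)/t^2$ is by itself a
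martingale in this direction. Hence there is only one quadratic variation to
study. Secondly, the variance of this quadratic variation is at most a small
multiple of its mean, by the Efron--Stein inequality; no configurations have to
be counted. Thirdly, nothing changes if the pairs of vertices carry real
weights. The two continuous-time limits are then immediate special cases, and
the discrete-time limit is obtained by subtracting the edge density from every
weight. No joint convergence is needed at any stage.

Several ingredients are not new. The reverse martingale is a continuous-time
version of the one for $U$-statistics, due to Hoeffding \cite{Hoeffding} and
Berk \cite{Berk}. Loynes \cite{Loynes} used reverse martingales to prove
invariance principles; see also Sen \cite{Sen} for martingale methods in
sampling from a finite population. Bounding a variance by a multiple of the
mean is a familiar use of the Efron--Stein inequality \cite[Chapter 3]{BLM}.
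From \cite{J} we keep the plan of applying a martingale limit theorem in
continuous time, the dyadic use of Doob's inequality at the endpoint, and the
idea of subtracting a quadratic function of the number of visible vertices
before changing to discrete time. We do not use any result from \cite{J}.

The discrete-time process occurs also in change-point detection. There, Chu and
Chen \cite{CC} prove tightness by calculating fourth moments, and Wu, Cai, Chen
and Zhou \cite{WCCZ} have recently proved a Gaussian limit theorem for weighted
graphs, under a spectral condition which admits some dense graphs not covered
here. The latter paper uses, like \cite{J}, a decomposition into linear and
quadratic forward martingales. Both papers consider compact subintervals of
$(0,1)$.

Section~\ref{Snot} fixes the notation, Section~\ref{Smain} states the results,
and Section~\ref{Sprel} lists the textbook facts that we use. The proof
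consists of Sections~\ref{Smart} and~\ref{Spf}. Section~\ref{Ssmall}, which is
not needed for the main theorem, notes that the same proof applies to other
small subgraphs.

\section{Notation}\label{Snot}

\subsection{General notation}
Let $[n]:=\{1,\dots,n\}$. Limits are taken as $n\to\infty$ unless we say
otherwise, with $\pto$ and $\dto$ standing for convergence in probability and
in distribution. $W$ is a standard Brownian motion and $W^\circ$ is a Brownian
bridge. The spaces $D[0,1]$ and $D[0,\infty)$ of c\`adl\`ag functions carry the
Skorohod topology; convergence to a continuous function is thus the same as
uniform convergence on compact intervals.

For $a,b\ge0$, we write $Z_{a,b}$ for a continuous centred Gaussian process on
$[0,1]$ with
\begin{equation}\label{cov}
\Cov\bigl(Z_{a,b}(s),Z_{a,b}(t)\bigr)=\frac a2s^2(1-t)^2+bs^2t(1-t),
\qquad 0\le s\le t\le1.
\end{equation}
It is constructed in \eqref{Z} below. Note that $Z_{0,1}$ has the same
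distribution as the process $tW^\circ(t)$.

\subsection{Notation for the problem}
Let $G$ be a graph on $[n]$, $n\ge2$, with edge set $E$, degrees $d_i$, average
degree $\bd:=2|E|/n$ and maximum degree $\Delta$. The letters $e$ and $f$ range
over all unordered pairs $ij$ of distinct vertices, whether they are edges or
not.

Vertex $i$ appears at time $T_i$, where $T_1,\dots,T_n$ are uniform on $(0,1)$
and independent of each other and of $G$. We ignore the null event that two of
them coincide. Put $T_{ij}:=\max(T_i,T_j)$, and let
\begin{equation}
N(t):=\sum_{i=1}^n\indic{T_i\le t},\qquad
L(t):=\sum_{e\in E}\indic{T_e\le t}
\end{equation}
count the visible vertices and edges. Let $\tau_1<\dots<\tau_n$ be the times
$T_i$ in increasing order, and let $\tau_0:=0$. Since the vertices arrive in
uniformly random order, the discrete-time process may be defined by
\begin{equation}
\dot L_k:=L(\tau_k),\qquad 0\le k\le n.
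\end{equation}
All these objects depend on $n$; we show this by a superscript $(n)$ only when
it is helpful.

\section{Main results}\label{Smain}

\begin{theorem}[Janson {\cite[Theorem 3.6]{J}}]\label{TJ}
For each $n$, let $G\nn$ be a deterministic or random graph on $[n]$, and let
$\beta_n>0$ be a constant. Suppose that
\begin{equation}\label{hyp}
\frac{2|E|}{\beta_n^2}\pto\lambda_1,\qquad
\frac1{\beta_n^2}\sum_{i=1}^n(d_i-\bd)^2\pto\lambda_2,\qquad
\frac{\Delta}{\beta_n}\pto0,
\end{equation}
where $\lambda_1,\lambda_2\in[0,\infty)$ are constants. Then the following hold
in $D[0,1]$.
\begin{enumerate}
\item[\textup{(i)}] In discrete time,
\begin{equation}\label{tj1}
\beta_n^{-1}\bigl(\dot L_\fnt-t^2|E|\bigr)\dto Z_{\lambda_1,\lambda_2}(t).
\end{equation}
\item[\textup{(ii)}] Suppose in addition that $n^{1/2}\bd/\beta_n\pto\alpha$
for a constant $\alpha\in[0,\infty]$.
\begin{enumerate}
\item[\textup{(a)}] If $\alpha<\infty$, then
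\begin{equation}\label{tj2}
\beta_n^{-1}\bigl(L(t)-t^2|E|\bigr)\dto Z_{\lambda_1,\lambda_2+\alpha^2}(t).
\end{equation}
\item[\textup{(b)}] If $\alpha=\infty$, then
\begin{equation}\label{tj3}
(n^{1/2}\bd)^{-1}\bigl(L(t)-t^2|E|\bigr)\dto tW^\circ(t).
\end{equation}
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}
The statement in \cite{J} assumes also $\beta_n=o(n)$, which we will not need.
The two other main theorems of \cite{J} are special cases, as noted there.
In the sparse case \cite[Theorem 3.1]{J}, where $\bd\pto d_*$,
$n^{-1}\sum_id_i^2\pto\chi_*$ and $n^{-1/2}\Delta\pto0$, take
$\beta_n=n^{1/2}$; then $\lambda_1=\alpha=d_*$ and $\lambda_2=\chi_*-d_*^2$.
For $d$-regular graphs with $1\le d=o(n)$ \cite[Theorem 3.5]{J}, take
$\beta_n=(nd)^{1/2}$; then $\lambda_1=1$, $\lambda_2=0$, and
$\alpha=\lim d^{1/2}$ when this limit exists.
\end{remark}

We derive all three limits from one statement. Given real weights $w_e$ on the
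pairs in $[n]$, define
\begin{equation}\label{Y}
Y(t):=\sum_ew_e\bigl(\indic{T_e\le t}-t^2\bigr),\qquad 0\le t\le1,
\end{equation}
and
\begin{equation}\label{AB}
A:=2\sum_ew_e^2,\qquad
B:=\sum_{i=1}^n\Bigl(\sum_{e\ni i}w_e\Bigr)^2,\qquad
\rho:=\max_i\sum_{e\ni i}|w_e|.
\end{equation}

\begin{theorem}\label{TW}
For each $n$, let $(w_e)$ be deterministic or random weights, independent of
$T_1,\dots,T_n$. If $A\pto a$, $B\pto b$ and $\rho\pto0$, where
$a,b\in[0,\infty)$ are constants, then $Y\dto Z_{a,b}$ in $D[0,1]$.
\end{theorem}

\section{Preliminaries}\label{Sprel}

\subsection{Martingales}
Let $M$ be a c\`adl\`ag martingale on $[0,\infty)$ with $M(0)=0$ and finite
second moments, and let $[M]$ be its quadratic variation. Then
\begin{equation}\label{doob}
\E[M]_u=\E M(u)^2,\qquad \E\sup_{s\le u}M(s)^2\le4\E M(u)^2,
\end{equation}
the latter being Doob's inequality. If the paths have finite variation on
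bounded intervals, then $[M]_u$ is the sum of the squares of the jumps in
$[0,u]$. See \cite[Section II.6]{Protter} and
\cite[Proposition 7.16]{Kallenberg}. We use the martingale central limit
theorem in one dimension \cite[Theorem 7.1.4(a)]{EK}.

\begin{proposition}\label{PCLT}
Let $M\nn$ be c\`adl\`ag martingales on $[0,\infty)$ with $M\nn(0)=0$, and let
$v$ be a continuous non-decreasing function with $v(0)=0$. Suppose that for
every $u>0$,
\[
[M\nn]_u\pto v(u)\qquad\text{and}\qquad
\E\sup_{0<s\le u}\bigl|M\nn(s)-M\nn(s-)\bigr|\to0.
\]
Then $M\nn(u)\dto W(v(u))$ in $D[0,\infty)$.
\end{proposition}

\subsection{The Efron--Stein inequality}
Let $Q$ be a square integrable function of independent random variables
$U_1,\dots,U_n$, and let $Q^j$ be its value when $U_j$ is replaced by an
independent copy. Then \cite{ES,Steele}, see also \cite[Theorem 3.1]{BLM},
\begin{equation}\label{ES}
\Var Q\le\frac12\sum_{j=1}^n\E(Q-Q^j)^2.
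\end{equation}

\subsection{Random change of time}\label{SStime}
Suppose that $X\nn\dto X$ in $D[0,1]$, where $X$ is continuous, and that
$\varphi_n:[0,1]\to[0,1]$ are random non-decreasing c\`adl\`ag functions with
$\sup_t|\varphi_n(t)-t|\pto0$. Then $X\nn\circ\varphi_n\dto X$ in $D[0,1]$; no
independence is required \cite[Section 14]{Billingsley}.

\section{A backward martingale}\label{Smart}

In this section $n$ is fixed and the weights are deterministic. We reverse time
by the substitution $u=1/t-1\in[0,\infty)$. On the new scale, vertex $i$ is
deleted at time $U_i:=1/T_i-1$, and $\P(U_i>u)=1/(1+u)$. Define
\begin{equation}\label{M}
J_i(u):=(1+u)\indic{U_i>u},\qquad
M(u):=\sum_ew_e\bigl(J_e(u)-1\bigr),
\end{equation}
where $J_e:=\prod_{i\in e}J_i$. For $u=1/t-1>0$ we have
$J_i(u-)=t^{-1}\indic{T_i\le t}$. Hence, with $M(0-):=M(0)=0$,
\begin{equation}\label{YM}
Y(t)=t^2M(u-),\qquad u=1/t-1,\quad 0<t\le1.
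\end{equation}

\begin{lemma}\label{LM}
$M$ is a martingale, and $\E M(u)^2=\frac12Au^2+Bu$.
\end{lemma}

\begin{proof}
For $s\le u$ we have $\P(U_i>u\mid U_i>s)=(1+s)/(1+u)$, so $J_i$ is a
martingale with mean $1$. The $J_i$ are independent, and therefore each $J_e$,
and thus $M$, is a martingale for the filtration that they generate together.
Since $\E J_i(u)^2=1+u$,
\begin{equation}\label{covJ}
\Cov\bigl(J_e(u),J_f(u)\bigr)=(1+u)^{|e\cap f|}-1
=\indic{e=f}u^2+|e\cap f|u.
\end{equation}
Multiply by $w_ew_f$ and sum, noting that $\sum_{e,f}w_ew_f|e\cap f|=B$.
\end{proof}

The process $M$ is smooth except for jumps at the times $U_i$, when the
remaining pairs containing $i$ are lost. Fix $u$ and put $K:=(1+u)^2$. The
jumps in $[0,u]$ are then $-y_1,\dots,-y_n$ (some of them zero), where
\begin{equation}\label{y}
y_i:=\indic{U_i\le u}(1+U_i)^2\sum_{j\ne i}w_{ij}\indic{U_j>U_i}.
\end{equation}
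In particular,
\begin{equation}\label{jump}
[M]_u=\sum_{i=1}^ny_i^2\qquad\text{and}\qquad|y_i|\le K\rho.
\end{equation}

\begin{lemma}\label{LV}
$\Var[M]_u\le18K^2\rho^2\E[M]_u$.
\end{lemma}

\begin{proof}
Let $Q:=[M]_u$. Fix $j$, and let $y_i'$ be the value of $y_i$ when $U_j$ is
replaced by an independent copy. For $i\ne j$, this affects only one term of
the sum in \eqref{y}; for $i=j$ we use \eqref{jump}. Thus
$|y_i-y_i'|\le Kc_{ij}$, where
\[
c_{ij}:=|w_{ij}|\quad(i\ne j),\qquad c_{jj}:=2\rho.
\]
The matrix $(c_{ij})$ is symmetric, with row sums at most $3\rho$. By the
Cauchy--Schwarz inequality,
\[
(Q-Q^j)^2\le K^2\Bigl(\sum_ic_{ij}|y_i+y_i'|\Bigr)^2
\le3K^2\rho\sum_ic_{ij}(y_i+y_i')^2.
\]
Since $y_i'$ has the same distribution as $y_i$, we have
$\E(y_i+y_i')^2\le4\E y_i^2$. Consequently, \eqref{ES} gives
\[
\Var Q\le6K^2\rho\sum_{i,j}c_{ij}\E y_i^2\le18K^2\rho^2\E Q.\qedhere
\]
\end{proof}

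\section{Proofs of the main theorems}\label{Spf}

\begin{proof}[Proof of Theorem~\ref{TW}]
\emph{Deterministic weights}:
Let $v(u):=\frac12au^2+bu$. For every fixed $u$, Lemma~\ref{LM} and
\eqref{doob} give $\E[M\nn]_u\to v(u)$, and then Lemma~\ref{LV} gives
$\Var[M\nn]_u\to0$. The jumps in $[0,u]$ are at most $K\rho\to0$ in absolute
value. Hence Proposition~\ref{PCLT} shows that
\[
M\nn(u)\dto M^{(\infty)}(u):=W(v(u))\qquad\text{in }D[0,\infty).
\]
By the Skorohod representation theorem \cite[Theorem 4.30]{Kallenberg}, we may
assume that the convergence holds a.s., uniformly on every interval $[0,m]$.
(The process $Y\nn$ is recovered from $M\nn$ by \eqref{YM} and $Y\nn(0)=0$.)

It remains to consider large $u$, that is, small $t$. There is a constant $C$
such that $\E M\nn(u)^2\le Cu^2$ for all $u\ge1$ and all $n\le\infty$. Doob's
inequality on the intervals $[2^km,2^{k+1}m]$ thus gives, for $m\ge1$ and
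$n\le\infty$,
\begin{equation}\label{tail}
\E\sup_{u\ge m}\frac{M\nn(u)^2}{(1+u)^4}
\le\sum_{k=0}^\infty\frac{4C(2^{k+1}m)^2}{(2^km)^4}\le\frac{22C}{m^2}.
\end{equation}
Splitting $[0,\infty)$ at $m$, and letting first $n\to\infty$ and then
$m\to\infty$, we obtain
\begin{equation}\label{unif}
\sup_{u\ge0}\,(1+u)^{-2}\bigl|M\nn(u)-M^{(\infty)}(u)\bigr|\pto0.
\end{equation}
Define $Z(0):=0$ and
\begin{equation}\label{Z}
Z(t):=t^2W\bigl(v(1/t-1)\bigr),\qquad 0<t\le1.
\end{equation}
By \eqref{YM} and \eqref{unif}, $\sup_{t\in[0,1]}|Y\nn(t)-Z(t)|\pto0$. The
supremum in \eqref{tail} decreases with $m$, and therefore tends to $0$ a.s.;
for $n=\infty$, this says that $Z$ is continuous also at $0$. Finally, $Z$ is
centred Gaussian, and its covariance for $0<s\le t\le1$ is $s^2t^2v(1/t-1)$,
which is \eqref{cov}. Thus $Y\nn\dto Z_{a,b}$.

\emph{Random weights}:
We may take the weights for all $n$ on a common probability space. Every
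subsequence has a further subsequence along which $(A,B,\rho)\to(a,b,0)$ a.s.
The argument above is valid along any subsequence, so along this one
$\E\bigl(F(Y\nn)\mid w\nn\bigr)\to\E F(Z_{a,b})$ a.s., for each bounded
continuous $F$ on $D[0,1]$. Taking expectations, we conclude by bounded
convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TJ}]
We begin with continuous time.

(ii): Take $w_e:=\indic{e\in E}/\gamma$, where $\gamma:=\beta_n$ in case (a)
and $\gamma:=n^{1/2}\bd$ in case (b). (In case (b), the event $\bd=0$ has
probability tending to $0$, and on it we let $w_e:=0$.) Then $Y(t)$ is the
left-hand side of \eqref{tj2} or \eqref{tj3}, and
\[
A=\frac{2|E|}{\gamma^2},\qquad
B=\frac1{\gamma^2}\sum_{i=1}^n(d_i-\bd)^2+\frac{n\bd^2}{\gamma^2},\qquad
\rho=\frac\Delta\gamma.
\]
In case (a), $(A,B,\rho)\pto(\lambda_1,\lambda_2+\alpha^2,0)$ by \eqref{hyp}.
In case (b), $\beta_n/\gamma\pto0$, and hence $(A,B,\rho)\pto(0,1,0)$. Both
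claims follow from Theorem~\ref{TW}.

(i): Let $p:=|E|/\binom n2=\bd/(n-1)$ be the edge density, and take
$w_e:=(\indic{e\in E}-p)/\beta_n$. Then
\[
A=\frac{2|E|}{\beta_n^2}-\frac n{n-1}\,\frac{\bd^2}{\beta_n^2},\qquad
B=\frac1{\beta_n^2}\sum_{i=1}^n(d_i-\bd)^2,\qquad
\rho\le\frac{\Delta+\bd}{\beta_n}.
\]
Since $\bd\le\Delta$, \eqref{hyp} and Theorem~\ref{TW} give
$Y\dto Z_{\lambda_1,\lambda_2}$. Moreover, $N(\tau_k)=k$, and thus, by the
Glivenko--Cantelli theorem,
\[
\sup_t|\tau_\fnt-t|\le\sup_t|N(t)/n-t|+1/n\pto0.
\]
Hence also $Y(\tau_\fnt)\dto Z_{\lambda_1,\lambda_2}(t)$, by
Section~\ref{SStime}. Now $\sum_ew_e=0$, so \eqref{Y} yields
\[
\beta_nY(\tau_k)=\dot L_k-p\binom k2
=\dot L_k-\Bigl(\frac{k^2}{n^2}-\frac{k(n-k)}{n^2(n-1)}\Bigr)|E|.
\]
For $k=\fnt$, the last bracket differs from $t^2$ by at most $3/n$. Therefore
$Y(\tau_\fnt)$ differs from the left-hand side of \eqref{tj1} by at most
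$3|E|/(n\beta_n)\le2\Delta/\beta_n\pto0$, uniformly in $t$. This proves
\eqref{tj1}.
\end{proof}

\section{Other small subgraphs}\label{Ssmall}

An extension to triangles is sketched in \cite[Section 9]{J}, where the details
and the precise conditions are left open. The proof above gives such an
extension with only changes of notation. Fix $r\ge2$, and let $e$ and $f$ now
range over the $r$-element subsets of $[n]$, with weights $w_e$ independent of
the times. Put $T_e:=\max_{i\in e}T_i$, define $\rho$ by \eqref{AB}, and let
\[
B_\ell:=\sum_{S\subseteq[n],\,|S|=\ell}\Bigl(\sum_{e\supseteq S}w_e\Bigr)^2,
\qquad 1\le\ell\le r.
\]

\begin{theorem}\label{TH}
Suppose that $\rho\pto0$, and that $B_\ell\pto b_\ell$ for some constants
$b_1,\dots,b_r\in[0,\infty)$. Then, in $D[0,1]$,
\[
\sum_ew_e\bigl(\indic{T_e\le t}-t^r\bigr)\dto
t^rW\Bigl(\sum_{\ell=1}^rb_\ell(1/t-1)^\ell\Bigr),
\]
where the limit is defined to be $0$ at $t=0$.
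\end{theorem}

\begin{proof}
Define the martingale $M$ by \eqref{M}; the left-hand side is then $t^rM(u-)$.
The covariance in \eqref{covJ} is
$(1+u)^{|e\cap f|}-1=\sum_{\emptyset\ne S\subseteq e\cap f}u^{|S|}$, and hence
$\E M(u)^2=\sum_\ell B_\ell u^\ell$. The jumps are given by
\[
y_i=\indic{U_i\le u}(1+U_i)^r\sum_{e\ni i}w_e
\prod_{j\in e\setminus\{i\}}\indic{U_j>U_i}.
\]
Thus \eqref{jump} and the proof of Lemma~\ref{LV} hold with $K:=(1+u)^r$ and
$c_{ij}:=\sum_{e\supseteq\{i,j\}}|w_e|$ for $i\ne j$. The row sums are at most
$(r+1)\rho$, so the constant $18$ becomes $2(r+1)^2$. In \eqref{tail}, the
denominator $(1+u)^4$ becomes $(1+u)^{2r}$, and $\E M(u)^2\le Cu^r$ for $u\ge1$
gives the bound $O(m^{-r})$. The rest of the proof of Theorem~\ref{TW} is the
same, with $v(u):=\sum_\ell b_\ell u^\ell$ and with $t^r$ in place of $t^2$.
\end{proof}

To count the visible copies of a graph $H$ with $r$ vertices, let $\beta_nw_e$
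be the number of copies of $H$ in $G$ with vertex set $e$. For triangles, let
$\varepsilon_i$ and $\delta_{ij}$ be the numbers of triangles that contain the
vertex $i$ and the edge $ij$. The conditions are then that
$\max_i\varepsilon_i/\beta_n\pto0$, and that $\sum_i\varepsilon_i^2$,
$\sum_{ij\in E}\delta_{ij}^2$ and the total number of triangles, each divided
by $\beta_n^2$, converge in probability to finite constants.

\end{document}
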